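# Full abstraction for recursive types in guarded type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Møgelberg and Paviotti interpreted the language FPC in guarded dependent type theory and proved that weakly bisimilar denotations give contextually equivalent programs. We strengthen this adequacy theorem to full abstraction. On their model, unchanged, we define a syntax-free logical relation that coincides with the contextual preorder. A second instance of the same definition coincides with contextual approximation when the exact number of steps is observed. Both results rest on a semantic characterisation of the denotations of infinite programs. We also show that the original weak bisimilarity is incomplete. All proofs are internal to the type theory and use no excluded middle, quotients or truncations.

## 1. Introduction

FPC is here the call-by-name λ-calculus with unit, product, sum, function and recursive types, exactly as in [MP]. For closed $M:1$, write $M\Downarrow^n$ if $M$ evaluates to $\langle\rangle$ using exactly $n$ unfold–fold reductions.

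Let $\rho\subseteq\mathbb N\times\mathbb N$ and $\Gamma\vdash M,N:\tau$. Write $M\le_\rho N$ if, for every closing context $C$ of type $1$ and every $n$,
$$C[M]\Downarrow^n\quad\Longrightarrow\quad C[N]\Downarrow^m\ \text{ for some } m \text{ with }(n,m)\in\rho .$$
We consider two choices of $\rho$.

- For $\mathsf{all}=\mathbb N\times\mathbb N$, this is the contextual preorder. Its symmetric part is *contextual equivalence*.
- For the diagonal $\mathsf{eq}$, the symmetric part is *cost equivalence*, in the sense of Sands [Sa].

### Previous results

Møgelberg and Paviotti interpret FPC in guarded dependent type theory (GDTT) and define a weak bisimilarity $\approx$ on the model. They prove two implications [MP, §§5–6]:
$$\llbracket M\rrbracket\approx\llbracket N\rrbracket\ \Longrightarrow\ M,N\text{ are contextually equivalent},\tag{1}$$
$$\llbracket M\rrbracket=\llbracket N\rrbracket\ \Longrightarrow\ M,N\text{ are cost equivalent}.\tag{2}$$

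Guarded denotational semantics has since been extended to nondeterminism [MV], higher-order store [SGB], probability [SMZAB] and gradual typing [GDN]. There are now also a general bialgebraic adequacy theorem [GPTUV] and a mechanised adequacy proof [SBM]. To my knowledge, none of this work gives a syntax-free relation on denotations that is complete for contextual equivalence.

Outside guarded type theory, fully abstract models of FPC for termination were built from games by McCusker [McC] and, for call-by-value, from domains with Kripke relations by Riecke and Sandholm [RS]. Related constructions appear in [OR, MMS, KKS]. Step-indexed relations on *terms* can also be complete [Ah, Pi].

For cost, there is an adequacy theorem in synthetic domain theory [NSH] and a fully abstract game model of an imperative concurrent language [Gh]. A different quantitative preorder, which counts interactions between an untyped term and its context, is studied in [LMMV].

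### New results

Section 3 defines *sequential* elements of the model of [MP]. Section 5 defines a logical relation $\sqsubseteq_\rho$ that tests functions on sequential arguments. Neither definition mentions FPC terms or reduction. We identify an open term with its λ-closure.

**Theorem A (full abstraction).** *Let $\rho\in\{\mathsf{all},\mathsf{eq}\}$. For all FPC terms $\Gamma\vdash M,N:\tau$,*
$$M\le_\rho N\iff\llbracket M\rrbracket\sqsubseteq_\rho\llbracket N\rrbracket .$$
*On sequential elements, $\sqsubseteq_\rho$ is a preorder, and at function types it is the pointwise preorder.*

**Theorem B (definability).** *A global element of $\llbracket\tau\rrbracket$ is sequential if and only if it is the denotation of a closed global program.*

The programs in Theorem B are possibly infinite FPC terms with one extra family of constants, for application under $\mathsf{fold}$. Theorem A concerns ordinary finite FPC contexts, without these constants.

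**Theorem C.** *The converses of (1) and (2) are refutable in GDTT.*

To my knowledge, Theorem A is the first full abstraction theorem for contextual equivalence in synthetic guarded domain theory. I also know of no earlier syntax-free characterisation of cost equivalence for FPC, in any metatheory.

### Sources of the method

Characterising definability by Kripke relations is due to Jung and Tiuryn [JT], and its use for full abstraction to O'Hearn and Riecke [OR]. Our treatment of sums by decision trees follows [FS, AS]. Relations that are guarded on one side and global on the other appear in [MV, SMZAB]. Proving completeness by closure under composition on the right is familiar from operational logical relations [Pi].

Two problems are specific to the guarded model. First, a witness available only later cannot be used to build a finite term now. We therefore build infinite terms and truncate them after quantifying over the clock. Second, the model can compute under a $\mathsf{fold}$ without adding steps, whereas FPC pays for each $\mathsf{unfold}$. We show by linear extrapolation of running times that this gives no additional discriminating power, even for exact cost.

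## 2. Preliminaries

### The type theory

We work informally in the extensional type theory GDTT [BGCMB], with inductive families as in [MP]. All our inductive families are finitely branching. "There is" means $\Sigma$, and "iff" means that there are maps in both directions.

For an implicit clock $\kappa$ we have $\triangleright$, $\mathsf{next}$ and $\mathsf{fix}:(\triangleright A\to A)\to A$. Proof by $\mathsf{fix}$ is called *Löb induction*. We use delayed substitutions $\triangleright[a\leftarrow e].B$ and $\mathsf{next}[a\leftarrow e].t$ with their standard rules, and put
$$f\circledast e=\mathsf{next}[f'\leftarrow f,a\leftarrow e].f'a.$$
In particular, $\mathsf{next}\,\xi.t=\mathsf{next}\,\xi.s$ is equivalent to $\triangleright\xi.(t=s)$, and
$$\triangleright[a\leftarrow e].(\mathsf{next}\,a=e).\tag{3}$$

A *global* element of $A$ is an element of $\forall\kappa.A$. Operations on global elements, and their equality, are pointwise in $\kappa$. We leave instantiation at the current clock implicit. We use the following facts [MP, §2.2]:

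- $\forall\kappa$ commutes with $\Sigma$ and $+$.
- $\forall\kappa.A\cong A$ when $\kappa$ is not free in $A$.
- On global elements, $\mathsf{next}$ has an inverse $\mathsf{force}:(\forall\kappa.\triangleright A)\to\forall\kappa.A$.

### The model

All FPC types below are closed. The letter $\nu$ denotes a recursive type $\mu\alpha.\tau$, and $\nu^\circ=\tau[\nu/\alpha]$ is its unfolding. For closed $\tau$, write $\bullet\tau$ for the vacuous recursive type $\mu\alpha.\tau$, so that $(\bullet\tau)^\circ=\tau$.

Let $LA\cong A+\triangleright LA$, with injections $\eta$ and $\theta$. The model of [MP] is
$$\llbracket1\rrbracket=L1,\qquad\llbracket\sigma_0+\sigma_1\rrbracket=L(\llbracket\sigma_0\rrbracket+\llbracket\sigma_1\rrbracket),\qquad\llbracket\nu\rrbracket=\triangleright\llbracket\nu^\circ\rrbracket,$$
with products and function types interpreted by those of GDTT. Each type has a map $\theta_\tau:\triangleright\llbracket\tau\rrbracket\to\llbracket\tau\rrbracket$. At $1$ and sums it is the injection $\theta$, and otherwise
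$$\pi_b(\theta e)=\theta(\mathsf{next}\,\pi_b\circledast e),\qquad(\theta e)\,a=\theta(e\circledast\mathsf{next}\,a),\qquad\theta_\nu e=\mathsf{next}\,\theta_{\nu^\circ}\circledast e.\tag{4}$$
Put $\delta=\theta\circ\mathsf{next}$. By (4), $\delta$ commutes with projections, with evaluation at an argument, and with $\mathsf{next}:\llbracket\nu^\circ\rrbracket\to\llbracket\nu\rrbracket$.

The term formers $\langle\rangle$, $\mathsf{in}_b$, $\mathsf{fold}$ and $\mathsf{unfold}$ are interpreted by $\eta*$, $\eta\circ\mathsf{in}_b$, $\mathsf{next}$ and $\theta$. Case analysis is interpreted by
$$\mathsf{case}(\eta(\mathsf{in}_ba);k_0,k_1)=k_ba,\qquad\mathsf{case}(\theta e;k_0,k_1)=\theta(\mathsf{next}[u\leftarrow e].\mathsf{case}(u;k_0,k_1)).$$

Call $h$ a *homomorphism* if $h(\theta e)=\theta(\mathsf{next}\,h\circledast e)$. Projections, evaluation maps and $\mathsf{case}(-;k_0,k_1)$ are homomorphisms. Löb induction and case analysis on $u$ give, for every homomorphism $h$,
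$$h(\mathsf{case}(u;k_0,k_1))=\mathsf{case}(u;hk_0,hk_1),\qquad\mathsf{case}(u;\eta\,\mathsf{in}_0,\eta\,\mathsf{in}_1)=u.\tag{5}$$

A global $u:LA$ *converges* if $u=\delta^n\eta a$ for some $n$ and some global $a$. For $A=1$ we then write $u\downarrow n$. We use two results of [MP].

- **Soundness** (§4). If a closed term $M$ reduces to $N$ using $n$ unfold–fold reductions, then $\llbracket M\rrbracket=\delta^n\llbracket N\rrbracket$.
- **Adequacy** (§6.1). For closed $M:1$, we have $M\Downarrow^n$ iff $\llbracket M\rrbracket\downarrow n$.

Let $\Omega_\tau=\omega\,(\mathsf{fold}\,\omega)$, where $\omega=\lambda x:\mu\alpha.(\alpha\to\tau).\,(\mathsf{unfold}\,x)\,x$. Write $\bot=\llbracket\Omega_\tau\rrbracket$. Soundness gives $\bot=\delta\bot$.

Write $a=_nb$ for $\triangleright^n0\to a=b$. This says that $a$ and $b$ agree for $n$ steps. For global elements it is required at every clock.

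**Lemma 1.**

(a) *A global $u:LA$ is uniquely of one of the forms $\eta a$ or $\delta u'$, with $a$ or $u'$ global. Hence, for each $n$, either $u=\delta^j\eta a$ with $j\le n$, or $u=\delta^{n+1}u'$. These alternatives are mutually exclusive.*

(b) *If $u,v:L1$ are global, $u=_{n+1}v$ and $v\downarrow n$, then $u\downarrow n$.*

*Proof.* Part (a) is the isomorphism $\forall\kappa.LA\cong(\forall\kappa.A)+\forall\kappa.LA$, iterated.

For (b), we must exclude $u=\delta^j\eta*$ with $j<n$, and $u=\delta^{n+1}u'$. In the latter case put $j=n$. In both cases $u=v$ implies $\triangleright^j0$, because $\theta$ is injective and disjoint from $\eta$. So we have maps $\triangleright^{j+1}0\to\triangleright^{n+1}0\to\triangleright^j0$. Löb induction gives $\triangleright^j0$ at every clock, and $\mathsf{force}$ then gives $0$. ∎

Finally, it suffices to treat closed terms. For a context $C$ whose hole has variables $\vec x$, let $K=\lambda h.C[h\,\vec x]$ with $h$ fresh. Compositionality gives $\llbracket C[M]\rrbracket=\llbracket K(\lambda\vec x.M)\rrbracket$. Conversely, $K(\lambda\vec x.[-])$ is a context for every closed $K$ of the appropriate type. By adequacy, we may therefore assume that $M,N:\tau$ are closed and that contexts have the form $K[-]$ with $K:\tau\to1$ closed.

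## 3. Sequential elements

Informally, an element is sequential if it preserves computability by decision trees, relative to every collection of first-order oracles.

An **oracle structure** consists, at every clock, of a small type of *sorts*, a small type $X_i$ for each sort $i$, and a small family of *operations*. A *world* is a list $w$ of sorts, and $|w|$ is the product of the corresponding types $X_i$. Each operation has a **non-empty** world $v$ as its arity, and is a function of one of three kinds:
$$\text{branching: }|v|\to L(X_{i_0}+X_{i_1}),\qquad\text{delayed: }|v|\to\triangleright X_i,\qquad\text{final: }|v|\to L1.$$
No axioms are imposed.

A *renaming* $r:w'\to w$ assigns to each position of $w$ a position of $w'$ with the same sort. It induces a map $r:|w'|\to|w|$. A *query at $w$* is an operation precomposed with a renaming $w\to v$. Queries are closed under renaming, and the empty world has no queries.

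Fix a structure. We define predicates $S_\tau(w)$ on $|w|\to\llbracket\tau\rrbracket$ and $S^\triangleright_\tau(w)$ on $|w|\to\triangleright\llbracket\tau\rrbracket$. Say that $g:\triangleright(|w|\to\llbracket\tau\rrbracket)$ is *later in* $S_\tau(w)$ if $\triangleright[g'\leftarrow g].(g'\in S_\tau(w))$. For a world-indexed predicate $\Phi$, consider the following rule.

- **(ask)** If $q:|w|\to L(X_{i_0}+X_{i_1})$ is a branching query and $f_b\in\Phi(w,i_b)$ for $b=0,1$, then $\lambda x.\mathsf{case}(qx;f_0(x,-),f_1(x,-))\in\Phi(w)$.

The predicates $S^\triangleright_\tau$ are generated inductively, simultaneously for all $\tau$, by (ask) at type $\bullet\tau$ and three further rules.

- **(next)** If $g$ is later in $S_\tau(w)$, then $\lambda x.\,g\circledast\mathsf{next}\,x\in S^\triangleright_\tau(w)$.
- **(wait)** If $q:|w|\to\triangleright X_i$ is a delayed query and $g$ is later in $S_\tau(i)$, then $\lambda x.\,g\circledast qx\in S^\triangleright_\tau(w)$. Here $(i)$ is the one-element world.
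- **(app)** If $f\in S^\triangleright_{\sigma\to\tau}(w)$ and $a\in S^\triangleright_\sigma(w)$, then $\lambda x.\,fx\circledast ax\in S^\triangleright_\tau(w)$.

The definition of $S_\tau$ uses one more rule.

- **(tick)** If $f\in S^\triangleright_\tau(w)$, then $\theta_\tau\circ f\in S_\tau(w)$.

Define $S_\tau$ by cases on $\tau$:

1. $S_1$ is generated by (ask) and (tick) from the final queries and the constant function $\eta*$.
2. $S_{\sigma_0+\sigma_1}$ is generated by (ask) and (tick) from the functions $\eta\circ\mathsf{in}_b\circ a$ with $a\in S_{\sigma_b}(w)$.
3. $f\in S_{\sigma_0\times\sigma_1}(w)$ iff $\pi_b\circ f\in S_{\sigma_b}(w)$ for both $b$.
4. $f\in S_{\sigma\to\tau}(w)$ iff $\lambda x.f(rx)(ax)\in S_\tau(w')$ for all $r:w'\to w$ and all $a\in S_\sigma(w')$.
5. $S_\nu=S^\triangleright_{\nu^\circ}$.

This is a guarded recursive definition. Given $S$ later, we first form $S^\triangleright$, which mentions $S$ only under $\triangleright$. We then define $S$ by structural recursion on types. The generators in clauses 1 and 2 are called *leaves*.

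**Definition.** A global element $y$ of $\llbracket\tau\rrbracket$ is **sequential** if, for every oracle structure and every clock, $y$ belongs to $S_\tau$ at the empty world.

**Lemma 2.** *In every structure:*

(a) *$S$ and $S^\triangleright$ are closed under precomposition with renamings.*

(b) *If $\triangleright(f\in S_\tau(w))$, and in particular if $f\in S_\tau(w)$, then $\mathsf{next}\circ f\in S^\triangleright_\tau(w)$.*

(c) *Every $S_\tau$ is closed under (ask) and (tick).*

(d) *If $k_b\in S_{\sigma_b\to\tau}(w)$ for $b=0,1$, then $h=\lambda x.\mathsf{case}(-;k_0x,k_1x)$ belongs to $S_{\sigma_0+\sigma_1\to\tau}(w)$.*

*Proof.* (a) Use Löb induction. For $S^\triangleright$, use rule induction. In (next), replace $g$ by $\mathsf{next}[g'\leftarrow g].g'\circ r$ and use the Löb hypothesis. In (wait), rename the query. In (app), rename both premises. In (ask), rename the query, and rename the branches by $r$ extended with the identity on the new position.

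For $S$, use induction on types, with rule induction at $1$ and sums. At function types, compose the renamings.

(b) Apply (next) to $g=\mathsf{next}\,f$.

(c) For (ask), use induction on $\tau$. At $1$, sums and recursive types it is a generating rule. At products, apply (5) to the projections. At $\sigma\to\tau$, let $f$ be the conclusion of the rule, and take $r:w'\to w$ and $a\in S_\sigma(w')$. By (5), $\lambda x.f(rx)(ax)$ has the form (ask), with query $q\circ r$ and branches $(x,y)\mapsto f_b(rx,y)(ax)$. These branches belong to $S_\tau(w',i_b)$ by (a) and clause 4. The induction hypothesis applies.

For (tick), use Löb induction and then induction on $\tau$. At $1$ and sums it is a generating rule. The remaining cases follow the three equations (4).

- At products, the constant family $\pi_b$ belongs to $S_{\sigma_0\times\sigma_1\to\sigma_b}$ by definition. By (b) and (app), $\lambda x.\mathsf{next}\,\pi_b\circledast fx\in S^\triangleright_{\sigma_b}(w)$. Apply the induction hypothesis.
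- At $\sigma\to\tau$, take $r$ and $a$ as above. By (a), (b) and (app), $\lambda x.f(rx)\circledast\mathsf{next}(ax)\in S^\triangleright_\tau(w')$. Apply the induction hypothesis.
- At $\nu$, the Löb hypothesis for $\nu^\circ$ says that, later, the constant family $\theta_{\nu^\circ}$ belongs to $S_{\nu\to\nu^\circ}(w)$. By (b) and (app), $\lambda x.\mathsf{next}\,\theta_{\nu^\circ}\circledast fx\in S^\triangleright_{\nu^\circ}(w)=S_\nu(w)$.

(d) Assume the conclusion later. We prove $\lambda x.h(rx)(ax)\in S_\tau(w')$, for all $r$, by rule induction on $a\in S_{\sigma_0+\sigma_1}(w')$.

For a leaf, use the hypothesis on $k_b$. For (ask), move the homomorphism $h(rx)$ into the branches by (5), then use the induction hypothesis and (c). For (tick), we have $a=\theta\circ f$ and
$$h(rx)(ax)=\theta\big(\mathsf{next}(h(rx))\circledast fx\big).$$
This family belongs to $S_\tau(w')$ by the Löb hypothesis, (a), (b), (app) and (c). ∎

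## 4. Definability

Define the types $\mathrm{Prog}(\Gamma,\tau)$ of *programs* by guarded recursion. They are generated inductively by the typing rules of FPC, with two changes.

- The constructor $\mathsf{fold}$ has type $\triangleright\mathrm{Prog}(\Gamma,\nu^\circ)\to\mathrm{Prog}(\Gamma,\nu)$.
- There is a constant $\mathsf{ap}:\nu_1\to\nu_2\to\nu_3$ whenever $\nu_1^\circ=\nu_2^\circ\to\nu_3^\circ$.

Extend the interpretation by
$$\llbracket\mathsf{fold}\,P\rrbracket\gamma=\mathsf{next}[P'\leftarrow P].\llbracket P'\rrbracket\gamma,\qquad\llbracket\mathsf{ap}\rrbracket f\,a=f\circledast a.$$
Renaming is defined by guarded and structural recursion. The corresponding induction gives $\llbracket P[r]\rrbracket=\llbracket P\rrbracket\circ r$.

The *height* of a program is computed with $\mathsf{fold}$ nodes counted as leaves. The height and the last rule of a program are clock-free data. Hence a global program has a fixed height, a fixed last rule and global immediate subprograms. If the last rule is $\mathsf{fold}$, then $\mathsf{force}$ presents the program as $\mathsf{fold}(\mathsf{next}\,P')$ with $P'$ global.

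A *finite program* is an ordinary term of FPC with the constants $\mathsf{ap}$. Inserting $\mathsf{next}$ under each $\mathsf{fold}$ makes it a global program. For FPC terms, this preserves the denotation.

**Lemma 3.** *In every structure, if $P:\mathrm{Prog}(\Gamma,\tau)$ and all components of $a:|w|\to\llbracket\Gamma\rrbracket$ belong to $S$, then $\llbracket P\rrbracket\circ a\in S_\tau(w)$.*

*Proof.* Use Löb induction and then induction on $P$.

Variables, pairs and projections are immediate. The unit and the injections give leaves. Application is clause 4 at the identity renaming. For abstraction, rename $a$ by Lemma 2(a), extend it by the given argument, and use the induction hypothesis.

For $\mathsf{case}$, treat the branches as abstractions and use Lemma 2(d). For $\mathsf{unfold}$, use closure under (tick). For $\mathsf{ap}$, use Lemma 2(a) and (app).

For $\mathsf{fold}\,P$, the Löb hypothesis shows that $\mathsf{next}[P'\leftarrow P].(\llbracket P'\rrbracket\circ a)$ is later in $S_{\nu^\circ}(w)$. Apply (next). ∎

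**Proof of Theorem B.** Denotations of closed global programs are sequential by Lemma 3.

For the converse, consider the following structure. Its sorts are the closed types, with $X_\sigma=\llbracket\sigma\rrbracket$, so its worlds are contexts. Its operations of arity $\Gamma\ne\emptyset$ are the denotations of programs in context $\Gamma$ of sum type (branching), recursive type (delayed) and type $1$ (final). By renaming, every query is the denotation of a program.

We prove two statements, for all $\Gamma$ and $\tau$, by simultaneous Löb induction.

- **(R)** Every $f\in S_\tau(\Gamma)$ equals $\llbracket P\rrbracket$ for some $P:\mathrm{Prog}(\Gamma,\tau)$.
- **(E)** If $\Gamma\ne\emptyset$ and $P:\mathrm{Prog}(\Gamma,\tau)$, then $\llbracket P\rrbracket\in S_\tau(\Gamma)$.

Suppose $g$ is later in $S_\tau(\Gamma)$. Apply the Löb hypothesis (R) and take its first projection under $\triangleright$. This gives
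$$P_g:\triangleright\mathrm{Prog}(\Gamma,\tau)\qquad\text{with}\qquad g=\mathsf{next}[P\leftarrow P_g].\llbracket P\rrbracket.$$

We first prove (R) for all recursive types at once. By rule induction, we show that each $f\in S^\triangleright_\tau(\Gamma)$ is defined by a program at every type $\nu$ with $\nu^\circ=\tau$.

- For (next), take $\mathsf{fold}\,P_g$.
- For (wait) with $q=\llbracket Q\rrbracket$, take $\mathsf{ap}\,F\,Q$. Here $F=\mathsf{fold}(\mathsf{next}[P\leftarrow P_g].\lambda y.P)$ has type $\bullet(i\to\tau)$ and is weakened to $\Gamma$.
- For (app), take $\mathsf{ap}\,F\,A$, where $F:\bullet(\sigma\to\tau)$ and $A:\bullet\sigma$ define the premises.
- For (ask) with $q=\llbracket Q\rrbracket$, take $\mathsf{case}\,Q\,\mathsf{of}\,y.P_0;y.P_1$, where $P_b$ defines $f_b$.

For (E) at $\nu$, the Löb hypothesis (E), applied to a variable, shows that $\mathsf{next}\,\mathrm{id}$ is later in $S_{\nu^\circ}(\nu^\circ)$. Rule (wait) now applies, because $\llbracket P\rrbracket=\lambda x.\mathsf{next}\,\mathrm{id}\circledast\llbracket P\rrbracket x$.

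We treat the remaining types by structural induction.

*Unit.* For (E), $\llbracket P\rrbracket$ is a final query. For (R), use rule induction. Both kinds of leaf are definable. Rule (ask) is handled by $\mathsf{case}$ as above. For (tick), we have already shown that the premise is defined by some $F:\bullet1$, and we take $\mathsf{unfold}\,F$.

*Sums.* For (R), argue in the same way, using (R) at $\sigma_b$ for the leaves. For (E), equation (5) writes $\llbracket P\rrbracket$ in the form (ask), with query $\llbracket P\rrbracket$ and branches $(x,y)\mapsto\eta(\mathsf{in}_by)$. These branches are leaves, by (E) at $\sigma_b$ for the last variable.

*Products.* Use pairing for (R) and projections for (E).

*Functions.* Let $f\in S_{\sigma\to\tau}(\Gamma)$. By (E) at $\sigma$, the last variable belongs to $S_\sigma(\Gamma,\sigma)$. Hence $(x,y)\mapsto fxy$ belongs to $S_\tau(\Gamma,\sigma)$. By (R) at $\tau$ it equals some $\llbracket P\rrbracket$, so $f=\llbracket\lambda y.P\rrbracket$.

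For (E), take $r:\Gamma'\to\Gamma$ and $a\in S_\sigma(\Gamma')$. Since $\Gamma$ is non-empty, so is $\Gamma'$. By (R) at $\sigma$, we have $a=\llbracket A\rrbracket$. By (E) at $\tau$, $\llbracket P[r]\,A\rrbracket\in S_\tau(\Gamma')$, as required.

This proves (R) and (E). If $y$ is sequential, (R) at the empty context gives $\forall\kappa.\Sigma P.\,y=\llbracket P\rrbracket$. Its first projection is the required global program. ∎

Sequentiality quantifies over the universe, but Theorem B shows that it is logically equivalent to a small type. We may therefore use it when defining small relations.

**Lemma 4.**

(a) *The denotation of a global program sends sequential environments to sequential elements. In particular, sequential elements are closed under application and $\delta$.*

(b) *If $y:\llbracket\nu\rrbracket$ is sequential, so is $\mathsf{force}\,y$.*

(c) *If $\delta^m\eta(\mathsf{in}_bz)$ is sequential, so is $z$.*

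*Proof.* Part (a) is Lemma 3 at the empty world. The map $\delta_\tau$ is defined by $\mathsf{unfold}(\mathsf{fold}\,x)$, with the fold taken at $\bullet\tau$.

For the other parts, fix a structure. The empty world has no queries, so a derivation of $e\in S^\triangleright_\tau(\emptyset)$ uses only (next) and (app). Rule induction gives
$$e\in S^\triangleright_\tau(\emptyset)\ \Longrightarrow\ \triangleright[a\leftarrow e].(a\in S_\tau(\emptyset)).\tag{6}$$
For (b), apply (6) to $y=\mathsf{next}(\mathsf{force}\,y)$ at every clock, and remove the $\triangleright$ by $\mathsf{force}$.

For (c), let $u$ be global. A derivation of $\delta u\in S_{\sigma_0+\sigma_1}(\emptyset)$ must end in (tick), with premise $\mathsf{next}\,u$. So (6) and $\mathsf{force}$ remove one $\delta$. After $m$ repetitions we have a derivation for $\eta(\mathsf{in}_bz)$. This must be a leaf, whose premise is $z\in S_{\sigma_b}(\emptyset)$. ∎

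## 5. The logical relation

Theorem A uses a binary relation, but its proof also needs a ternary one. We define both at once.

Fix $d\ge1$ and an additive submonoid $\rho\subseteq\mathbb N\times\mathbb N^d$ containing $(1,(1,\dots,1))$. We relate an element $x:\llbracket\tau\rrbracket$ at the current clock to a $d$-tuple $y$ of **global** elements. Operations on tuples act componentwise. In particular, $\delta^my=(\delta^{m_j}y_j)_j$ for $m\in\mathbb N^d$.

The relation $x\lesssim^c_\tau y$ has a parameter $c\in\mathbb N$, which counts the steps already taken on the left. It is defined by guarded recursion and then recursion on $\tau$:
$$\begin{aligned}
\eta*\lesssim^c_1y&\iff\Sigma m.\ (c,m)\in\rho\ \wedge\ y=\delta^m\eta*\\
\eta(\mathsf{in}_ba)\lesssim^c_{\sigma_0+\sigma_1}y&\iff\Sigma m,z.\ (c,m)\in\rho\ \wedge\ y=\delta^m\eta(\mathsf{in}_bz)\ \wedge\ a\lesssim^0_{\sigma_b}z\\
\theta e\lesssim^c_\tau y&\iff\triangleright[x\leftarrow e].\ x\lesssim^{c+1}_\tau y\qquad(\tau=1\text{ or a sum})\\
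x\lesssim^c_{\sigma_0\times\sigma_1}y&\iff\pi_bx\lesssim^c_{\sigma_b}\pi_by\ \text{ for }b=0,1\\
f\lesssim^c_{\sigma\to\tau}g&\iff fa\lesssim^c_\tau gz\ \text{ whenever $z$ is sequential and }a\lesssim^0_\sigma z\\
x\lesssim^c_\nu y&\iff\triangleright[a\leftarrow x].\ a\lesssim^c_{\nu^\circ}\mathsf{force}\,y .
\end{aligned}$$
Write $\lesssim$ for $\lesssim^0$. For global $x$, define
$$x\sqsubseteq_\rho y\iff\forall\kappa.\ x\lesssim y.$$

**Lemma 5.** *At every type:*

(a) *If $\triangleright[x\leftarrow e].\,x\lesssim^{c+1}y$, then $\theta e\lesssim^cy$.*

(b) *If $(n,m)\in\rho$ and $x\lesssim^cy$, then $x\lesssim^{c+n}\delta^my$.*

(c) *If $(n,m)\in\rho$ and $x\lesssim y$, then $\delta^nx\lesssim\delta^my$.*

(d) *$\bot\lesssim^cy$.*

(e) *If $u\lesssim^cy$ at a sum type, $y$ is sequential, and $k_b\lesssim k_b'$ for $b=0,1$, then $\mathsf{case}(u;k_0,k_1)\lesssim^c\mathsf{case}(y;k_0',k_1')$.*

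*Proof.* For (a) and (b), use Löb induction, quantified over all parameters, and then induction on types. In both, products and functions follow from (4) and the induction hypothesis.

(a) At $1$ and sums this is the definition. At $\nu$, the assumption is
$$\triangleright[x\leftarrow e].\triangleright[a\leftarrow x].\ a\lesssim^{c+1}\mathsf{force}\,y.$$
The Löb hypothesis gives $\triangleright[x\leftarrow e].\,\theta_{\nu^\circ}x\lesssim^c\mathsf{force}\,y$. By (4), this is the conclusion.

(b) In the $\eta$ clauses, use closure of $\rho$ under addition. In the $\theta$ clause, use the Löb hypothesis. At $\nu$, use the Löb hypothesis and $\mathsf{force}(\delta^my)=\delta^m(\mathsf{force}\,y)$.

(c) Apply (b), and then apply (a) $n$ times.

(d) Use Löb induction, quantified over $c$, with (a) and $\bot=\delta\bot$.

(e) Use Löb induction, quantified over $c$ and $u$. If $u=\theta e$, apply the Löb hypothesis and (a).

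If $u=\eta(\mathsf{in}_ba)$, then $y=\delta^m\eta(\mathsf{in}_bz)$ with $(c,m)\in\rho$ and $a\lesssim z$. By Lemma 4(c), $z$ is sequential, so $k_ba\lesssim k_b'z$. Part (b) gives $k_ba\lesssim^c\delta^m(k_b'z)$, and the right side is $\mathsf{case}(y;k_0',k_1')$. ∎

We now introduce slower versions of $\mathsf{ap}$. For $p\in\mathbb N$, put
$$\mathsf{ap}_p\,f\,a=\mathsf{next}[f'\leftarrow f,a'\leftarrow a].(\delta^pf')(\delta^pa').$$
Thus $\mathsf{ap}_0=\llbracket\mathsf{ap}\rrbracket$. For $p\ge1$, equation (3) gives
$$\mathsf{ap}_p\,f\,a=\mathsf{next}\big((\delta^{p-1}\theta f)(\delta^{p-1}\theta a)\big).$$
So for $p\ge1$, $\mathsf{ap}_p$ is the denotation of an ordinary FPC term, built from $\mathsf{fold}$, $\mathsf{unfold}$, abstraction and application.

For a finite program $T$, let $\llbracket T\rrbracket_p$ be its denotation with every $\mathsf{ap}$ interpreted as $\mathsf{ap}_p$. Then $\llbracket T\rrbracket_0=\llbracket T\rrbracket$. For $p\ge1$, we have $\llbracket T\rrbracket_p=\llbracket T^{(p)}\rrbracket$ for an FPC term $T^{(p)}$.

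For functions on environments, write $F\lesssim F'$ if $F\gamma\lesssim F'\gamma'$ whenever $\gamma'$ is sequential and $\gamma\lesssim\gamma'$ componentwise. Here $F'$ is always a tuple of denotations of global programs.

**Lemma 6.** *The relation $F\lesssim F'$ is preserved by every FPC term former. For $\mathsf{fold}$, it suffices that the premise holds later. Moreover, if $(p,l)\in\rho$, then $\mathsf{ap}_p\lesssim(\mathsf{ap}_{l_j})_j$.*

*Proof.* By Lemma 4(a), every value $F'\gamma'$ on the right is sequential. Hence variables, the unit, injections, pairs, projections, abstraction and application follow directly from the clauses. For $\mathsf{case}$, use Lemma 5(e).

For $\mathsf{fold}$, the statement $\mathsf{next}\,x\lesssim_\nu\mathsf{next}\,y$ is exactly $\triangleright(x\lesssim y)$.

For $\mathsf{unfold}$, suppose $x\lesssim_\nu y$. Lemma 5(b) gives $\triangleright[a\leftarrow x].\,a\lesssim^1\delta(\mathsf{force}\,y)$. Since $\delta(\mathsf{force}\,y)=\theta y$, Lemma 5(a) gives $\theta x\lesssim\theta y$.

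For $\mathsf{ap}$, suppose $f\lesssim g$ and $a\lesssim z$, with $g,z$ sequential. Under $\triangleright[f'\leftarrow f,a'\leftarrow a]$, Lemma 5(c) gives
$$\delta^pf'\lesssim\delta^l(\mathsf{force}\,g),\qquad\delta^pa'\lesssim\delta^l(\mathsf{force}\,z).$$
The last tuple is sequential by Lemma 4, so we may apply the first relation to the second. The result is the clause for $\mathsf{ap}_pfa\lesssim(\mathsf{ap}_{l_j}g_jz_j)_j$. ∎

**Lemma 7.**

(a) *If $u\sqsubseteq_\rho y$ at type $1$ and $u\downarrow n$, then there is $m$ with $(n,m)\in\rho$ and $y_j\downarrow m_j$ for all $j$.*

(b) *If $T$ is a closed finite program and $(p,l)\in\rho$, then $\llbracket T\rrbracket_p\sqsubseteq_\rho(\llbracket T\rrbracket_{l_j})_j$.*

*Now let $d=1$ and let $y$ be sequential.*

(c) *$y\sqsubseteq_\rho y$.*

(d) *For every $n$ there is a closed finite program $T$ with $\llbracket T\rrbracket=_ny$ and $\llbracket T\rrbracket\sqsubseteq_\rho y$.*

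*Proof.* (a) Unfolding the relation gives the conclusion under $\forall\kappa.\triangleright^n$. The conclusion is clock-free, so we apply $\mathsf{force}$ $n$ times and drop the quantifier.

(b) Use induction on $T$ and Lemma 6.

(c) By Theorem B, it suffices to prove $\llbracket P\rrbracket\lesssim\llbracket P\rrbracket$ for all global programs $P$. Use Löb induction, then induction on height, and Lemma 6. For $\mathsf{fold}(\mathsf{next}\,P')$, the Löb hypothesis supplies the premise for $P'$ later.

(d) For a global program $P$, define a finite program $P|_n$ by recursion on $n$ and then on height. Put $P|_0=\Omega$ and
$$\mathsf{fold}(\mathsf{next}\,P')|_{n+1}=\mathsf{fold}(P'|_n).$$
Let $(-)|_{n+1}$ commute with every other constructor.

The same induction gives $\llbracket P|_n\rrbracket\lesssim\llbracket P\rrbracket$, by Lemmas 5(d) and 6. It also gives $\llbracket P|_n\rrbracket=_n\llbracket P\rrbracket$, as follows. The case $n=0$ is vacuous, and constructors other than $\mathsf{fold}$ preserve equality. At $\mathsf{fold}$, the assumption $\triangleright^{n+1}0$ and the induction hypothesis give $\triangleright(\llbracket P'|_n\rrbracket=\llbracket P'\rrbracket)$, which suffices.

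Finally, take $T=P|_n$, where $y=\llbracket P\rrbracket$ by Theorem B. ∎

## 6. Full abstraction

From now on $\rho\in\{\mathsf{all},\mathsf{eq}\}$. We first show that the constants $\mathsf{ap}$ add no discriminating power.

**Lemma 8.** *Let $M\le_\rho N$ be closed FPC terms of type $\tau$, and let $T:\tau\to1$ be a closed finite program. If $\llbracket TM\rrbracket\downarrow n$, then $\llbracket TN\rrbracket\downarrow m$ for some $m$ with $(n,m)\in\rho$.*

*Proof.* Apply Lemma 7(a,b) to the monoid $\mathsf{all}$ and the pairs $(0,1)$ and $(1,0)$. It shows that, for every closed finite $U:1$, the element $\llbracket U\rrbracket_0$ converges iff $\llbracket U\rrbracket_1$ does.

By adequacy, the FPC term $T^{(1)}M$ therefore terminates. Since $M\le_\rho N$, so does $T^{(1)}N$. Hence $\llbracket TN\rrbracket\downarrow m$ for some $m$. This settles the case $\rho=\mathsf{all}$.

For $\rho=\mathsf{eq}$, we must also show $m=n$. Take $d=2$ and the monoid
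$$\rho'=\{(j,(j+u,\ j+2u)):j,u\in\mathbb N\}.$$
It contains $(1,(1,1))$ and $(0,(1,2))$. By Lemma 7(a,b) for $\rho'$ and adequacy, there are $u,v$ with
$$T^{(1)}M\Downarrow^{n+u},\qquad T^{(2)}M\Downarrow^{n+2u},\qquad T^{(1)}N\Downarrow^{m+v},\qquad T^{(2)}N\Downarrow^{m+2v}.$$
Both $T^{(1)}$ and $T^{(2)}$ are FPC terms. So $M\le_{\mathsf{eq}}N$ and determinism give $n+u=m+v$ and $n+2u=m+2v$. Hence $n=m$. ∎

A *test* at $\tau$ is a sequential element of $\llbracket\tau\to1\rrbracket$. For arbitrary global $y,y':\llbracket\tau\rrbracket$, write $y\preceq_\rho y'$ if, for every test $t$ and every $n$,
$$ty\downarrow n\ \Longrightarrow\ ty'\downarrow m\text{ for some }m\text{ with }(n,m)\in\rho.$$
This relation is clock-free, and it is a preorder.

**Lemma 9.** *If $x\lesssim^c_\tau y$ and $y\preceq_\rho y'$, then $x\lesssim^c_\tau y'$.*

*Proof.* Use Löb induction and then induction on $\tau$. All tests constructed below are sequential by Lemma 4(a). At $1$ and sums, the case $x=\theta e$ follows from the Löb hypothesis, so we consider only the $\eta$ clauses.

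*Unit.* Use the identity test and transitivity of $\rho$.

*Sums.* Let $x=\eta(\mathsf{in}_ba)$. Then $y=\delta^m\eta(\mathsf{in}_bz)$ with $(c,m)\in\rho$ and $a\lesssim z$. For a test $s$ at $\sigma_b$, let $t_s$ be the test that performs case analysis, with branch $s$ at $b$ and constant $\bot$ at the other tag.

First let $s$ be constantly $\eta*$. Then $t_sy\downarrow m$, so $t_sy'\downarrow m'$ for some $m'$ with $(m,m')\in\rho$. Apply Lemma 1(a) to $y'$ with bound $m'$. The only alternative compatible with $t_sy'\downarrow m'$ is
$$y'=\delta^{m'}\eta(\mathsf{in}_bz').$$
Also $(c,m')\in\rho$, by transitivity.

Now let $s$ be any test with $sz\downarrow j$. Then $t_sy\downarrow m+j$. Hence $t_sy'=\delta^{m'}(sz')$ converges in $l$ steps for some $l$ with $(m+j,l)\in\rho$. By Lemma 1(a), $l\ge m'$ and $sz'\downarrow l-m'$. Moreover $(j,l-m')\in\rho$: this is trivial for $\mathsf{all}$, and for $\mathsf{eq}$ it follows from $m=m'$ and $l=m+j$.

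Thus $z\preceq_\rho z'$. The induction hypothesis gives $a\lesssim z'$, as required.

*Products.* The tests $s\circ\pi_b$ show $\pi_by\preceq_\rho\pi_by'$. Use the induction hypothesis.

*Functions.* For sequential $z$, the tests $\lambda g.s(gz)$ show $yz\preceq_\rho y'z$. Use the induction hypothesis at the result type.

*Recursive types.* For a test $s$ at $\nu^\circ$, put $t=\lambda e.\theta(\mathsf{next}\,s\circledast e)$. This is a test, since it is the denotation of $\lambda e.\mathsf{unfold}(\mathsf{ap}\,(\mathsf{fold}\,s)\,e)$ with $s$ in the environment. We have $ty=\delta(s(\mathsf{force}\,y))$, and likewise for $y'$. Cancelling one $\delta$ on each side gives $\mathsf{force}\,y\preceq_\rho\mathsf{force}\,y'$. Use the Löb hypothesis. ∎

**Proposition 10.** *For sequential $y,y'$, we have $y\sqsubseteq_\rho y'$ iff $y\preceq_\rho y'$.*

*Proof.* Suppose $y\sqsubseteq_\rho y'$, and let $t$ be a test. By Lemma 7(c), $t\sqsubseteq_\rho t$, so $ty\sqsubseteq_\rho ty'$. Apply Lemma 7(a).

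Conversely, $y\sqsubseteq_\rho y$ by Lemma 7(c), and Lemma 9 applies at every clock. ∎

**Proof of Theorem A.** Let $M,N:\tau$ be closed. Their denotations are sequential. By Proposition 10, it suffices to show that $M\le_\rho N$ iff $\llbracket M\rrbracket\preceq_\rho\llbracket N\rrbracket$.

Every closed FPC term $K:\tau\to1$ denotes a test. With adequacy, this proves the implication from right to left.

For the converse, suppose $M\le_\rho N$, and let $t$ be a test with $t\llbracket M\rrbracket\downarrow n$.

1. By Lemma 7(d), there is a finite $T$ with $\llbracket T\rrbracket=_{n+1}t$ and $\llbracket T\rrbracket\sqsubseteq_\rho t$.
2. By Lemma 1(b), $\llbracket TM\rrbracket\downarrow n$.
3. By Lemma 8, $\llbracket TN\rrbracket\downarrow m$ with $(n,m)\in\rho$.
4. By Lemma 7(c) for $\llbracket N\rrbracket$, we have $\llbracket TN\rrbracket\sqsubseteq_\rho t\llbracket N\rrbracket$.
5. By Lemma 7(a), $t\llbracket N\rrbracket\downarrow m'$ with $(m,m')\in\rho$. Hence $(n,m')\in\rho$.

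This proves the equivalence. Proposition 10 also shows that $\sqsubseteq_\rho$ is a preorder on sequential elements.

It remains to show, for sequential $f,g$, that $f\sqsubseteq_\rho g$ iff $fz\sqsubseteq_\rho gz$ for all sequential $z$. The forward direction uses $z\sqsubseteq_\rho z$. For the converse, let $a\lesssim z$ with $z$ sequential. Reflexivity gives $fa\lesssim fz$, and Proposition 10 gives $fz\preceq_\rho gz$. Lemma 9 then gives $fa\lesssim gz$. ∎

**Corollary 11.** *Among sequential elements preordered by $\sqsubseteq_{\mathsf{all}}$, every element is a least upper bound of a sequence of denotations of ordinary FPC terms.*

*Proof.* Given $y$, take $T_n$ from Lemma 7(d), and put $y_n=\llbracket T_n^{(1)}\rrbracket$. By Lemma 7(b), $y_n$ and $\llbracket T_n\rrbracket$ are related in both directions. So $y$ is an upper bound of the $y_n$.

Let $y'$ be another upper bound, and let $t$ be a test with $ty\downarrow n$. Lemma 1(b) gives $t\llbracket T_{n+1}\rrbracket\downarrow n$. Therefore $ty_{n+1}$ converges, and so does $ty'$. Proposition 10 gives $y\sqsubseteq_{\mathsf{all}}y'$. ∎

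## 7. The original relations are incomplete

We need only the following clauses of $\approx$ [MP, §§6.2–6.3].

- Functions are related if they send all related arguments to related results.
- At $1$ and sums, $\eta a\approx\eta a'$ holds iff $a$ and $a'$ are related. At a sum, this requires equal tags.
- At $1$ and sums, $\eta a\approx\theta e$ holds iff $\theta e=\delta^n\eta a'$ for some $n$ and some $a'$ related to $a$. The clause for $\theta e\approx\eta a$ is symmetric.

**Proof of Theorem C.** Let $B=1+1$, with the usual $\mathsf{tt}$, $\mathsf{ff}$ and $\mathsf{if}$. We use the same names for their denotations. Put
$$H(f,V)=\mathsf{if}\ f\,\mathsf{tt}\ \mathsf{then}\ (\mathsf{if}\ f\,\Omega\ \mathsf{then}\ \Omega\ \mathsf{else}\ V)\ \mathsf{else}\ \Omega,$$
$$M=\lambda f\,g.\,H(f,\mathsf{tt}),\qquad N=\lambda f\,g.\,H(g,\mathsf{ff}).$$
Both terms have type $(B\to B)\to(B\to B)\to B$.

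*The terms are cost equivalent.* Let $f$ be sequential. By Lemmas 5(d) and 7(c), $f\bot\sqsubseteq_{\mathsf{eq}}f\,\mathsf{tt}$. As in Lemma 7(a), if $f\bot$ converges, then $f\,\mathsf{tt}$ converges with the same tag. By Lemma 1(a), convergence of $H(f,V)$ requires both to converge with different tags. So $H(f,V)$ does not converge.

A non-converging global element of $\llbracket B\rrbracket$ has the form $\delta u$ with $u$ again non-converging. By Löb induction, it is therefore $\lesssim^c$ every global element, for every $c$. So on all sequential arguments, the values of $\llbracket M\rrbracket$ and $\llbracket N\rrbracket$ are related in both directions. By Theorem A, $M$ and $N$ are cost equivalent, and hence contextually equivalent.

*Their denotations are not equal.* Define $h:\llbracket B\rrbracket\to\llbracket B\rrbracket$ by $h(\eta a)=\mathsf{tt}$ and $h(\theta e)=\mathsf{ff}$. Then $H(h,V)=V$. Thus $\llbracket M\rrbracket\,h\,h=\mathsf{tt}$ and $\llbracket N\rrbracket\,h\,h=\mathsf{ff}$.

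*Their denotations are not weakly bisimilar.* Suppose $\llbracket M\rrbracket\approx\llbracket N\rrbracket$. We derive $0$ by Löb induction, so assume $\triangleright0$.

Under this assumption $\bot=\delta\bot=\delta V$ for both $V=\mathsf{tt}$ and $V=\mathsf{ff}$. Hence $V\approx\bot$ and $\bot\approx V$ for both values. With $o=\lambda x.\bot$, it follows that $h\approx o$ and $o\approx h$. Therefore
$$\mathsf{tt}=\llbracket M\rrbracket\,h\,o\ \approx\ \llbracket N\rrbracket\,o\,h=\mathsf{ff},$$
which gives $0$. ∎

Together, (1) and Theorems A and C show that the symmetric part of $\sqsubseteq_{\mathsf{all}}$ relates strictly more pairs of programs than $\approx$ does. By Theorem A, no relation that is sound for contextual equivalence can relate any further pair.
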